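\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\HS}{\mathrm{HS}}
\begin{document}

\title{Ergodic Eigenstates in Waveguides with Low Random Corrugations:\\
From the Wave to the Ray Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider periodic quasi-1D waveguides with short-correlated random walls.
We prove that, when the ratio of the wall amplitude to the width tends to zero
at a fixed typical gradient, almost all eigenstates become uniformly distributed
in position and direction. The convergence is uniform in energy. It covers
wavelengths of the order of the correlation length, the ray limit, and
everything in between. The gradient may have any nonzero size, and the walls may
be parallel, in which case only ``gradient scattering'' is present. We also show
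that parallel walls shift the eigenstates in the unperturbed basis exactly three
times as far as a single rough wall does.
\end{abstract}
\maketitle

In a wire with {\it bulk disorder} a wave forgets its direction after a few mean
free paths, and the scaling theory of transport is built on this isotropy
\cite{bulk}. When the disorder is confined to the walls, isotropy is far less
evident. Different channels meet the walls at different rates, and periodic
rough waveguides have eigenstates that stay in a few channels even at very high
energy \cite{ballistic}.

Izrailev, Luna-Acosta, M\'endez-Berm\'udez and Rend\'on \cite{source} separated
two mechanisms of such {\it surface scattering}. They compared a waveguide with
one rough wall to a waveguide with two parallel rough walls, where the width is
constant and only the gradient of the profile enters the flattened Hamiltonian.
Their numerical data showed that gradient scattering can be strong for very low
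walls, and that it gives the more extended eigenstates. Later theories obtained
attenuation lengths and mode-coupling equations for weak scattering
\cite{SGS,ABG}. For rough billiards, ergodic eigenstates were found by physical
arguments and numerically \cite{FS}, and by a $\sigma$-model in which diffuse
reflection is assumed \cite{BMM}.

The strongest form that scattering can take in this setting is {\it quantum
ergodicity}, the uniform distribution of almost all eigenstates over the energy
surface. It is a theorem for billiards with ergodic ray dynamics, in the limit of
vanishing wavelength at fixed geometry \cite{QE}. Smooth corrugated channels are
not known to have ergodic ray dynamics, and their corrugations need not be large
on the scale of the wavelength. Rigorous results that use randomness instead
concern propagated states on negatively curved surfaces \cite{ER}, or specially
constructed perturbations of the Laplacian \cite{CG}. We are not aware of one
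that applies to the eigenstates of a rough waveguide.

In this paper we prove quantum ergodicity for such waveguides. Lengths are
measured in units of the correlation length of the walls. The waveguide has an
integer period $N$ and occupies the region $\xi_2(x)<y<d+\xi_1(x)$, where
$d=\rho N$ with fixed $\rho>0$, and
\begin{equation}
\xi_i(x)=\Phi_i(Z(x)),\qquad Z(x)=\int g(x-x')\,dB(x').
\label{walls}
\end{equation}
Here $dB$ is white noise on the circle of length $N$, and $g\not\equiv0$ is real,
smooth and supported in $(-1,1)$. Each $\Phi_i$ either vanishes (a {\it flat}
wall), or is bounded with all its derivatives and has $\Phi_i(0)=0$ and
$\Phi_i'\neq0$ everywhere (a {\it rough} wall). An example is $a\tanh Z$. At
least one wall is rough, and $a$ denotes a bound on $|\Phi_i|$. In the terminology
of Ref.~\cite{source}, $\Phi_2=0$ is the ``symmetric'' case and $\Phi_1=\Phi_2$ is
the ``asymmetric'' one. If the period is rescaled to $2\pi$, the width is fixed
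and the amplitude is $O(1/N)$. The mean square gradient $s^2=\E\,\xi_1'^2$ does
not depend on $N$; the symbol $\E$ stands for the average over the noise.

Let $\psi_\alpha$ be any orthonormal eigenbasis of $-\Delta$ in one period, with
zero boundary conditions on the walls and Bloch index $\beta$. We extend
$\psi_\alpha$ by zero, write $E_\alpha=k_\alpha^2$ for the eigenvalues, and let
${\cal N}(E)$ be their number up to $E$. The eigenstates are probed by
\begin{equation}
A_\alpha=f\Big(\frac xN,\frac yd\Big)F\Big(\frac{-i\nabla}{k_\alpha}\Big),\qquad
\bar A=\int_{[0,1]^2}f\;\int_0^{2\pi}F(\cos\varphi,\sin\varphi)\frac{d\varphi}{2\pi},
\end{equation}
where $f$ and $F$ are bounded with all derivatives, and $f$ has period 1 in its
first argument.

We have two results. First, {\it for every $E_0>0$,}
\begin{equation}
\lim_{N\to\infty}\ \sup_{E\ge E_0,\;\beta}\ \E\,\frac1{{\cal N}(E)}
\sum_{E_\alpha\le E}\big|\langle\psi_\alpha|A_\alpha|\psi_\alpha\rangle-\bar A\big|^2=0 .
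\label{main}
\end{equation}
The supremum is the essential point. No relation is imposed between the
wavelength and $N$. One flight and one reflection stretch a beam of rays by a
factor of order $N$, so ray optics follows a wave for only about $\ln k/\ln N$
collisions. Equation (\ref{main}) holds however small or large this number is.

Second, consider the basis of Ref.~\cite{source}. Put $D=d+\xi_1-\xi_2$ and
$v=(y-\xi_2)/D$. Let $C^\alpha_{nm}$ be the coefficients of $D^{1/2}\psi_\alpha$
in the functions $(2/N)^{1/2}e^{iP_nx}\sin\pi mv$, where $P_n=\beta+2\pi n/N$. The
unperturbed energies are $E^0_{nm}=P_n^2+(\pi m/d)^2$. {\it For $\alpha$ chosen
uniformly among the levels below $E$, we have, in probability and uniformly in
$E\ge E_0$ and $\beta$,}
\begin{align}
\sum_{m\le t k_\alpha d/\pi}\ \sum_n|C^\alpha_{nm}|^2&\to\frac2\pi\arcsin t
\qquad(0\le t\le1),\label{arcsin}\\
\frac1{E_\alpha}\sum_{n,m}E^0_{nm}|C^\alpha_{nm}|^2&\to
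1+\frac16\,\E\big(\xi_1'^2+\xi_1'\xi_2'+\xi_2'^2\big).\label{shift}
\end{align}
The limit (\ref{shift}) is $1+s^2/6$ in the symmetric case and $1+s^2/2$ in the
asymmetric one.

The proof of (\ref{main}) goes as follows. We establish four properties of the
reflection from one wall. From these we deduce that successive reflections form
a Markov chain, and then we bound the sum in (\ref{main}) by a correlation
function of this chain.

We first reduce the problem to narrow windows. Fix $k_0>0$. The waveguide lies
between flat ones of widths $d\pm2a$. Hence a window
$k\le k_\alpha\le(1+N^{-1/2})k$ contains the Weyl number of levels, $Nd/4\pi$ per
unit energy, up to a factor $1+o(1)$ that is uniform in $k\ge k_0$. The levels
below $k_0^2$ form a fraction $O(k_0^2/E_0)$ of those in (\ref{main}). It is
therefore enough to treat the average over one window, along any sequence
$N\to\infty$ with arbitrary $\beta$ and with $k\to k_*\in[k_0,\infty]$. We call
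$k_*<\infty$ the {\it wave regime} and $k_*=\infty$ the {\it ray regime}. Below,
$k$ is any point of the window, and all limits are taken along this sequence.

Let us define the reflection operator of the lower wall; the upper one is treated
in the same way. Fix $\eta>0$ and set
\[
h=a+2,\quad \varepsilon=\eta k/d,\quad z=k^2+i\varepsilon,\quad P=-i\partial_x,\quad
Q=\sqrt{z-P^2},\quad p=P/k,\quad q=\sqrt{1-p^2},
\]
with ${\rm Im}\,Q\ge0$. For $y\ge h$ a solution of $(\Delta+z)u=0$ has the form
$Q^{-1/2}(e^{-iQ(y-h)}c+e^{iQ(y-h)}c')$, and the wall determines $c'=S^zc$. Namely,
$c'=Q^{1/2}u|_{y=h}-c$, where $u$ vanishes on the wall and
\begin{equation}
{\cal B}(\chi,u)\equiv\int_{\xi_2<y<h}(\nabla\bar\chi\cdot\nabla u-z\bar\chi u)
-i\langle\chi|Q|u\rangle_{y=h}=-2i\langle\chi|Q^{1/2}|c\rangle_{y=h}
\label{var}
\end{equation}
for all $H^1$ functions $\chi$ vanishing on the wall.

We use a theorem of Chandler-Wilde and Monk \cite{CWM}. For real $z=k^2$, on the
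whole $x$ axis, and for any wall given by a bounded continuous function,
${\cal B}$ is invertible in $H^1$. The bound on the inverse depends only on $k$
and the thickness of the layer, and grows at most as a power of $k$. Bloch
decomposition and continuity in $\beta$ carry this bound over to the circle,
uniformly in $N$. A power bound also holds at our complex $z$. If $\varepsilon$ is
below a suitable negative power of $1+k$, it follows by perturbation, since $Q$
changes by at most $\varepsilon^{1/2}$. Otherwise it follows from
${\rm Im}\,{\cal B}(u,u)\le-\varepsilon\|u\|^2$. Thus $\|S^z\|\le C(1+k)^\nu$, with
constants independent of $N$ and of the noise.

Let $\Pi$ project on the open modes with $q\ge(kd)^{-1/4}$, and put
$S=\Pi S^z\Pi$. With $\gamma=\arg Q$, the balance of flux reads
\begin{equation}
\sum_P\big[\cos\gamma\,(|c'_P|^2-|c_P|^2)-2\sin\gamma\;{\rm Im}(\bar c_Pc'_P)\big]
=-\varepsilon\|u\|^2\le0 .
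\label{flux}
\end{equation}
On the range of $\Pi$ we have $\gamma=O((kd)^{-1/2})$, while $\cos\gamma\ge0$ for all
modes. Taking $c=\Pi c$ gives $\|S\|\le1+o(1)$.

Propagation between a wall and the axis $y=d/2$ is described by
$\Lambda=e^{iQ(d/2-h)}$. Let $\theta=2\pi j/N$ with a fixed integer $j$. Using
${\rm Im}\,Q=\varepsilon/(2\,{\rm Re}\,Q)$ we find, uniformly in $P$,
\begin{equation}
|\Lambda|^2=\lambda(p)+o(1),\qquad \Lambda(P+\theta)=e^{i\phi(p)}\Lambda(P)+o(1),
\qquad \lambda=e^{-\eta/2q},\quad\phi=-\pi\rho j\,p/q,
\label{Lam}
\end{equation}
where $\lambda=0$ for $|p|\ge1$. Also
$\|(1-\Pi)\Lambda\|\le\exp[-C^{-1}(kd)^{1/4}]$, which beats any power of $k$.
Therefore the reflection operators seen from the axis satisfy
$R_i\equiv\Lambda S_i^z\Lambda=\Lambda S_i\Lambda+o(1)$ and
$\|R_i\|\le e^{-\eta/2}+o(1)$, where $i$ labels the wall.

We call a random operator {\it stationary} if a translation of the noise
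translates the operator. Its average is then a function of $P$. Let $\Theta$ and
$\Theta_L$ be the indicators of $[0,1]$ and $[-L,L]$. For stationary $Y$ we define
\begin{equation}
\tau(Y)=\frac{\pi}{Nk}\E\,\Tr Y=\frac\pi k\E\,\Tr\Theta Y,\qquad
\|Y\|_2^2=\tau(Y^\dagger Y)=\frac\pi k\E\|Y\Theta\|^2_\HS=\frac\pi k\E\|\Theta Y\|_\HS^2,
\label{tau}
\end{equation}
where HS denotes the Hilbert--Schmidt norm. For continuous $b$ on $[-1,1]$, extended
by zero, $\tau(b(p))\to\frac12\int b\,dp$. All products below have bounded factors
and are limited to $O(Nk)$ modes. Changing one factor by $\delta$, in either the
operator norm or $\|\cdot\|_2$, changes $\tau$ by $O(\delta)$.

The four properties of a single wall are the following.

(a) {\it Reflection is local.} For each $\delta>0$ there is $L$ such that, for large
$N$, one has $\E\|S\Theta-T\|_\HS^2\le\delta^2k$ with an operator
$T=\Theta_LT\Theta$ that depends only on the noise in $[-L,L]$.

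(b) {\it Reflection defines a Markov step.} There is a transition law $p\to p'$ on
$(-1,1)$, depending on the wall and on $k_*$, that preserves $dp$. If
$({\cal P}b)(p)$ is the mean of $b(p')$ at given $p$, then for continuous $b,b_1$
\[
\|\E(S^\dagger bS)-b_1\Pi\|_2^2\to\tfrac12\int|{\cal P}b-b_1|^2dp .
\]

(c) For almost every $p$, the law of $p'$ has no atom other than $p'=p$.

(d) For a rough wall, if $w$ and $w_1$ are bounded and $w(p')=w_1(p)$ almost surely,
then $w$ is constant. For a flat wall, $p'=p$.

To prove them we need a standard fact about $Z$. The convolutions of $g$ with
smooth compactly supported functions are dense in $C^r$ on any bounded interval,
because the Fourier transform of $g$ has only isolated zeros. Shifts of $Z$ by
these functions preserve null sets. Consequently, on a bounded interval, every
$C^r$ neighborhood of a smooth function has positive probability \cite{Bog}.

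Consider first the wave regime. Here $S^z$ is within $o(1)$ in norm of its value at
$z=k_*^2$. Conjugation with $e^{i\kappa x}$ shifts $P$ by $\kappa$. This changes
${\cal B}$ by $O(|\kappa|^{1/2})$, and changes both $S^z$ and the map $c\mapsto u$ by
$O(|\kappa|^{1/4})$. Averaging these conjugates over $\kappa$, with a weight whose
Fourier transform is supported in $[-L,L]$, shows that both maps are within
$O(L^{-1/4})$ of operators of range $L$. Next, let two walls give solutions $u$ and
$\tilde u$. Take a cutoff $\vartheta$ that equals 1 near the places where the walls
differ and vanishes near $y=h$. Then $\tilde u-(1-\vartheta)u$ solves the problem
for the second wall with the source $[\Delta,\vartheta]u$. The change of $c'$ is
thus bounded by the $H^1$ norm of $u$ on the support of $\vartheta$.

Together these facts show that, up to an arbitrarily small uniform error, the
reflection of a localized $c$ depends only on a bounded piece of the wall and is
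the same on the circle as on the line. Since $\Pi$ is close in $\|\cdot\|_2$ to a
smooth function of $p$, (a) follows. So does the limit in (b), with ${\cal P}b$
equal to $\E(S^\dagger bS)$ for the stationary wall on the line, at $z=k_*^2$ and
with $\Pi$ the projector on $|p|<1$. There (\ref{flux}) says that $S$ is an isometry
of the open modes. Hence $\tau(b_1S^\dagger b_2S)=\E\,b_1(p)b_2(p')$ defines a joint
law in which $p$ is uniform. The law of $p'$ is dominated by the uniform one, as
$SS^\dagger\le1$, and so equals it.

For (c), expand the kernel of $S$ in multiple Wiener integrals. The term of order
$n$ is a square integrable function of the outgoing momentum and of $n$ noise
frequencies, whose sum is the momentum transfer. Different orders are orthogonal.
So the order $n=0$ gives a measure on the diagonal $p'=p$, and every other order
gives an absolutely continuous measure in the $(p,p')$ plane.

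For (d), the hypothesis means $\|wS-Sw_1\|_2=0$, that is, $wS=Sw_1$ almost surely.
By the locality just proved, and the continuity of (\ref{var}) under $C^1$-small
deformations, $S$ is strongly continuous under local $C^1$ convergence of the wall.
The identity therefore extends to the walls $t\zeta(x)$, where $\zeta$ is a smooth
bump and $t$ is small. At $t=0$ the operator $S$ is diagonal, so $w=w_1$. The
derivative of $S$ at $t=0$ is the Born kernel, proportional to
$(qq')^{1/2}\hat\zeta(k_*(p'-p))$, which is nonzero almost everywhere. Since it
commutes with $w$, the function $w$ is constant.

Now consider the ray regime. A ray enters the layer at $(x_0,h)$ with horizontal
velocity $p$. We call it {\it regular} if it leaves after finitely many transversal
reflections, and we let $p'$ be its final horizontal velocity. Almost every ray is
regular. Indeed, tangencies and accumulations of reflections have zero measure
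\cite{CFS}, and a set of positive measure of entering rays that never leave would
fill an infinite phase volume per unit length. The step $p\to p'$ preserves $dp$,
because the billiard map preserves $dx\,dp$ and the wall is stationary. This is the
kind of collision law used for random billiards \cite{Feres}.

Let $c$ be the normalized Gaussian packet of width $k^{-1/2}$ centered at $(x_0,p)$.
Along a regular ray one can construct a Gaussian beam \cite{Ralston}. It is
supported near the ray, vanishes on the wall, and solves (\ref{var}) up to any
prescribed power of $1/k$, with incoming amplitude $c+o(1)$. Its outgoing amplitude
is a packet $c_{\rm out}$ of norm $1+o(1)$, concentrated at the exit point and at
$p'$, and it depends only on the wall near the ray. The absorption
$\varepsilon/k=\eta/d$ affects it by $o(1)$. As the inverse of ${\cal B}$ is bounded by
a power of $k$ independently of $N$, we get $Sc=c_{\rm out}+o(1)$. Because
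$\|S\|\le1+o(1)$, this implies $S^\dagger Sc=c+o(1)$, and hence
$S^\dagger bSc=b(p')c+o(1)$. The packets resolve the identity with the measure
$k\,dx_0dp/2\pi$, so Hilbert--Schmidt norms are integrals over packets. Dominated
convergence now gives (b). It also gives (a), since the probability that a ray
moves farther than $L$ from $x_0$ vanishes as $L\to\infty$.

For (c), fix $p$ and take a regular ray with $n$ reflections from a rough wall. Add
$t\zeta$ to $Z$, where $\zeta=\zeta'=0$ and $\zeta''=1$ at the reflection points. For
small $t$ the ray is unchanged, while each curvature changes linearly in $t$ at a
nonzero rate. The derivative $\partial p'/\partial x_0$ is proportional to the lower
left entry of a product of the usual $2\times2$ matrices of mirrors and free
flights. It is a polynomial in $t$ of degree exactly $n$: up to nonzero factors, its
leading coefficient is the product of the distances between successive reflections.
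Thus $p'$, as a smooth function of $(x_0,Z)$, has a nonzero derivative of order
$n+1$. By density, this is so along one of a fixed countable set of directions
whose shifts preserve null sets. On a line with such a direction, the points where
this derivative is nonzero and $p'$ takes a given value are isolated. By Fubini's
theorem each value of $p'$ has zero probability.

For (d), write $Z=t\zeta+Z^\perp$, where $\zeta$ is one of the above convolutions with
nonzero slope near the point of impact, and $t$ is Gaussian and independent of
$Z^\perp$. With positive probability $Z^\perp$ is as small as we like in $C^2$ along
the ray. For small $|t|$ there is then a single reflection, and $p'$ is a smooth
function of $t$ with nonzero derivative. Its values cover a neighborhood of $p$
whose size is locally uniform in $p$. So $w$ is almost everywhere constant on each
such neighborhood, and hence on $(-1,1)$. This completes the proof of (a)--(d).

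From here on the two regimes are treated together. Property (a) has two
consequences. One is that $\|e^{-i\theta x}Se^{i\theta x}-S\|_2\to0$. The other is that
$S$ can be replaced by a strictly local operator. Let
$\omega_x(x')=L^{-1/2}\omega((x'-x)/L)$, with smooth real $\omega$ supported in $(-1,1)$
and $\int\omega^2=1$, and put
\begin{equation}
S_L=\int\omega_x\;\E\big(S\,\big|\,\text{noise within $2L$ of $x$}\big)\;\omega_x\,dx .
\end{equation}
This operator is stationary, has norm at most $1+o(1)$ and range $2L$, and its kernel
near a point depends only on the noise within $3L$. Without the conditional
average, the integral would multiply the kernel of $S$ by a factor that is close to
1 for $|x-x'|\ll L$. The error due to the conditional average is controlled by (a)
and the Cauchy--Schwarz inequality in $x$. Hence $\|S-S_L\|_2\le\delta$ if we take
first $L$ and then $N$ large.

We can now follow repeated reflections. A {\it flight} is an operator
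$M=m(p)\Lambda^r$, where $r\ge1$ is an integer and $m$ is bounded and continuous on
$(-1,1)$ and zero outside. By (\ref{Lam}) we may assume that $m$ is smooth and has
compact support. A {\it path} of length $n$ is a product
$W=M_0S^{(1)}M_1\cdots S^{(n)}M_n$, where each $S^{(l)}$ is $S_1$ or $S_2$. We claim
that paths do not return: for every fixed $L$,
\begin{equation}
\E\|\Theta_LW\Theta_L\|_\HS^2=o(k).
\label{noreturn}
\end{equation}
We also claim that, for two paths with the same walls and the same exponents $r_l$,
\begin{equation}
\tau(WW'^\dagger)\to\E\prod_{l=0}^n\mu_l(p_l),\qquad \mu_l=m_l\bar m_l'\lambda^{r_l}.
\label{markov}
\end{equation}
Here $p_n$ is uniform, and $p_{l-1}$ is obtained from $p_l$ by the Markov step of the
wall $S^{(l)}$. The argument is a wave analog of the exclusion of recollisions in
the Lorentz gas \cite{Spohn}.

The key step is the following decoupling. Let $Y=W_1W_2^\dagger$, where $W_1$ and
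$W_2$ are paths whose proper initial segments satisfy (\ref{noreturn}). Then, for
continuous $\mu$ vanishing at $\pm1$,
\begin{equation}
\tau(S^\dagger\mu S\,Y)=\tau\big(\E(S^\dagger\mu S)\,Y\big)+o(1).
\label{peel}
\end{equation}
To see this, replace every $S$ by $S_L$, and $\mu$ by a function of $P$ whose kernel
has finite range. Both sides change by $O(\delta)$. Write $G$ and $Y$ for the
resulting versions of $S^\dagger\mu S$ and $Y$. For some fixed $L_1$, the operator
$\Theta G=\Theta G\Theta_{L_1}$ depends only on the noise in $[-L_1,L_1]$. Let $Y'$ be
obtained from $Y$ by drawing this part of the noise anew. By independence,
$(\pi/k)\E\,\Tr\Theta GY'=\tau((\E G)Y)$.

It remains to estimate $Y-Y'$. This is a sum of terms $Y_-\,\delta S\,Y_+$, one for
each reflection, where $Y_-$ contains the old noise and $Y_+$ the new one. The
difference $\delta S$ is bounded, and $\delta S=\Theta_{L_2}\delta S\,\Theta_{L_2}$ for
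some fixed $L_2\ge L_1$. Each term contributes to $\Tr\Theta G(Y-Y')$ at most
\[
C\,\|\Theta GY_-\Theta_{L_2}\|_\HS\,\|\Theta_{L_2}Y_+\Theta\|_\HS ,
\]
and both factors have mean square $O(k)$. If the reflection belongs to $W_1$, then
$Y_-$ is an initial segment of $W_1$. By (\ref{tau}), restoring $S$ in $Y_-$ changes
the first factor by $O(\delta k^{1/2})$ in root mean square, whatever the value of
$L_2$. After that, this factor is $o(k^{1/2})$ by (\ref{noreturn}). If the reflection
belongs to $W_2^\dagger$, then $Y_+^\dagger$ is an initial segment of $W_2$, and the same
applies to the second factor. As $\delta$ is arbitrary, (\ref{peel}) follows. Note
that the two walls may be correlated.

We prove (\ref{noreturn}) and (\ref{markov}) together by induction on $n$. For $n=0$,
(\ref{markov}) follows from (\ref{Lam}). For $n\ge1$, cyclicity of the trace gives
$\tau(WW'^\dagger)=\tau(S^{(1)\dagger}\mu_0S^{(1)}Y)+o(1)$, where $Y$ is made of two paths of
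length $n-1$. By (\ref{peel}) and (b) we may replace $S^{(1)\dagger}\mu_0S^{(1)}$ by a
continuous approximation to ${\cal P}\mu_0$, which is absorbed in the next flight.
This gives (\ref{markov}) for length $n$.

To get (\ref{noreturn}) for length $n$, consider the measure
$(\pi/k)\E|W(x,0)|^2dx$, where $W(x,x')$ is the kernel of $W$, as a measure in the
variable $x/N$ modulo 1. Its Fourier coefficients are
$\tau(e^{-i\theta x}We^{i\theta x}W^\dagger)$. The conjugation leaves each $S$ unchanged in
the limit and, by (\ref{Lam}), multiplies the flight $M_l$ by $e^{ir_l\phi}$. By
(\ref{markov}), the measure therefore converges weakly to the law of
\[
\frac\rho2\sum_{l=0}^nr_l\,\frac{p_l}{\sqrt{1-p_l^2}}\pmod 1 ,
\]
taken with a bounded weight. This law has no atoms. Indeed, consider the last step
at which the chain changes its value, or the initial draw if it never does. Given
the earlier history, the sum is a strictly increasing function of the new value,
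and this value has no atoms by (c). The mass of $|x|\le2L$ thus tends to zero, which
proves (\ref{noreturn}) and closes the induction. In particular, $\tau(W)\to0$ for
every path.

Let us turn to the eigenstates. Put $t=y-d/2$. Away from the walls, the part of
$\psi_\alpha$ carried by the open modes is
\begin{equation}
(Nd)^{-1/2}\sum_Pq^{-1/2}\big(c^+_Pe^{ik_\alpha qt}+c^-_Pe^{-ik_\alpha qt}\big)e^{iPx},
\label{bulk}
\end{equation}
where $p$ and $q$ are computed with $k_\alpha$. On any set $|p|\le p_{\max}<1$ the
normalization of $\psi_\alpha$ gives $\|c^\pm\|\le C$. Let $b$ be continuous with
compact support in $(-1,1)$, and let $\hat b=e^{i\theta x}b(p)$. We will show that
\begin{equation}
\langle c^\pm|\hat b|c^\pm\rangle\to0\qquad\text{if $j\ne0$ or $\textstyle\int b\,dp=0$}.
\label{zero}
\end{equation}
Here and below, limits for eigenstates are in mean square over the noise and over
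the levels in the window. It suffices to treat $c^-$.

As in the scattering approach to quantization \cite{DS}, we use the round-trip
operator $U=R_1R_2$. Take a smooth real $\vartheta(t)$ equal to 1 for $t<-1/k$ and to 0
for $t>1/k$, varying on this scale. For $c$ supported in $|p|\le p_{\max}$, define a
source that emits only downwards,
$Jc=-(\Delta+z)\,\vartheta\,Q^{-1/2}e^{-iQt}c$. Matching the amplitudes at both walls
gives, away from them,
\begin{equation}
(-\Delta-z)^{-1}Jc=Q^{-1/2}\Big\{e^{-iQt}\big[\vartheta+U(1-U)^{-1}\big]
+e^{iQt}R_2(1-U)^{-1}\Big\}c .
\end{equation}
For real $Q$, the overlap of $Jc$ with the wave $Q^{-1/2}(e^{-iQt}c_1+e^{iQt}c_2)$ is
$2i\langle c|c_1\rangle$. Its overlap with $\vartheta Q^{-1/2}e^{-iQt}c$ has imaginary part
$\|c\|^2$. Both follow from $\int\vartheta'=-1$ and $\int\vartheta\vartheta'=-\frac12$, and the
corrections for our $Q$ are $O(1/kd)$. Hence, on these modes and in operator norm,
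\begin{equation}
\sum_\alpha\frac{\varepsilon\;J^\dagger|\psi_\alpha\rangle\langle\psi_\alpha|J}
{(E_\alpha-k^2)^2+\varepsilon^2}=X+o(1),\qquad X=1+\sum_{n\ge1}(U^n+U^{\dagger n}).
\label{poisson}
\end{equation}
Also, $J^\dagger\psi_\alpha=2i(k/d)^{1/2}(c^-+o(1))$ when $|E_\alpha-k^2|\le\varepsilon$.

Insert the left side of (\ref{poisson}) twice into
$\Tr(\hat b^\dagger X\hat bX)$. The result is a double sum of nonnegative terms. Keeping
only the diagonal ones with $|E_\alpha-k^2|\le\varepsilon$, we obtain
\begin{equation}
\E\sum_{|E_\alpha-k^2|\le\varepsilon}\big|\langle c^-|\hat b|c^-\rangle+o(1)\big|^2
\le\frac{\eta^2Nk}{4\pi}\big[\tau(\bar bX_\theta bX)+o(1)\big],\qquad
X_\theta=e^{-i\theta x}Xe^{i\theta x}.
\label{bound}
\end{equation}
The series for $X$ converges uniformly in $N$, so the trace can be computed term by
term. A term with two powers of $U$, or two of $U^\dagger$, is the trace of a path or
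of its adjoint, and tends to zero. In a term with $U^n$ and $U^{\dagger n'}$, $n\ne n'$,
we apply (\ref{peel}) until the shorter factor is used up. What remains is again of
this type. The terms with $n=n'$ are given by (\ref{markov}). Thus
\begin{equation}
\tau(\bar bX_\theta bX)\to\Gamma(\eta)=\frac12\int|b|^2dp
+{\rm Re}\sum_{n\ge1}\int b\,{\cal T}^n\bar b\,dp,\qquad
{\cal T}=\mu{\cal P}_2\,\mu^2{\cal P}_1\,\mu,\quad\mu=\lambda e^{i\phi}.
\end{equation}
We cover the window by intervals of length $2\varepsilon$. The Weyl number of levels
per interval is $\eta Nk/2\pi$, so the mean square in (\ref{zero}) is at most
$\eta\Gamma(\eta)/2+o(1)$.

Now let $\eta\to0$. Since $\|{\cal T}\|\le e^{-2\eta}$ in both $L^2$ and $L^\infty$, the
functions $w_\eta=\eta(1-{\cal T})^{-1}\bar b$ are uniformly bounded. As $\lambda\to1$
pointwise, any weak limit $w$ satisfies
\[
w=e^{i\phi}{\cal P}_2\,e^{2i\phi}{\cal P}_1\,e^{i\phi}w .
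\]
Each factor is a contraction in $L^2$, so each must preserve the norm. By Jensen's
inequality, $\|{\cal P}w_1\|=\|w_1\|$ forces $w_1(p')=({\cal P}w_1)(p)$ almost surely. By
(d), each ${\cal P}_i$ then leaves its argument unchanged, and at a rough wall this
argument is constant. For $j\ne0$ we get $w=e^{4i\phi}w$, so $w=0$. For $j=0$ the
function $w$ is constant. In both cases of (\ref{zero}), $\int bw\,dp=0$. Hence
$\eta\Gamma(\eta)\to0$, and (\ref{zero}) is proved.

Fix $b_0\ge0$ with $\int b_0\,dp=1$, and put $I^\pm_\alpha=2\pi\langle c^\pm|b_0|c^\pm\rangle$.
By (\ref{zero}),
$\langle c^\pm|b|c^\pm\rangle=I^\pm_\alpha\int b\,dp/2\pi+o(1)$ for every $b$. We must
show that $I^\pm_\alpha\to1$, which also excludes concentration near the walls or in
grazing modes. Let $K=\kappa_1(y/d)\kappa_2(p)$, where $0\le\kappa_i\le1$ are smooth and
compactly supported in $(0,1)$ and $(-1,1)$, respectively. From (\ref{bulk}),
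\begin{equation}
\langle\psi_\alpha|K|\psi_\alpha\rangle=\tfrac12(I^+_\alpha+I^-_\alpha)\bar K+o(1),\qquad
\bar K=\int\kappa_1\int\frac{\kappa_2\,dp}{\pi q}.
\end{equation}
As $K\le1$ and $\bar K$ can be arbitrarily close to 1, we have
$\frac12(I^+_\alpha+I^-_\alpha)\le1+o(1)$.

The opposite inequality holds on average, by the local Weyl law. To see this,
bound the indicator of the window from below by a Schwartz function of $k_\alpha$
that has almost the same integral and whose Fourier transform is supported in
$[-CN^{1/2}/k,\,CN^{1/2}/k]$. Waves have unit speed and $N^{1/2}/k\ll d$. So, on the
support of $\kappa_1$, the kernel of this function of $\sqrt{-\Delta}$ (made even) is
the free one. The average of $\langle\psi_\alpha|K|\psi_\alpha\rangle$ is therefore at least
$\bar K-o(1)$. It follows that $I^+_\alpha+I^-_\alpha\to2$ and
\begin{equation}
\|\psi_\alpha-K\psi_\alpha\|^2\le1-\bar K+o(1).
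\label{rest}
\end{equation}
Finally, $\langle\psi_\alpha|\partial_y|\psi_\alpha\rangle=0$, as one sees by testing the
eigenvalue equation against $y\psi_\alpha$. Together with (\ref{rest}) this gives
\[
|I^+_\alpha-I^-_\alpha|\int\kappa_1\int\frac{\kappa_2\,dp}{2\pi}\le(1-\bar K)^{1/2}+o(1).
\]
Hence $I^\pm_\alpha\to1$.

By (\ref{rest}) and Fourier expansion in $x$, it is enough to prove (\ref{main}) for
$f=e^{i\theta x}f_1(y/d)$, with $f_1$ compactly supported in $(0,1)$ and with $F$
supported in $|p|\le p_{\max}$. Insert (\ref{bulk}). The cross terms between $c^+$ and
$c^-$ vanish upon integration over $y$, and
\[
\langle\psi_\alpha|A_\alpha|\psi_\alpha\rangle=\sum_\pm\langle c^\pm|e^{i\theta x}b^\pm|c^\pm\rangle+o(1),
\qquad b^\pm=\frac{F(p,\pm q)}q\int_0^1f_1(v)\,e^{\mp i\phi(2v-1)}dv .
\]
For $j\neq0$ this tends to zero by (\ref{zero}). For $j=0$ it tends to
$\sum_\pm\int b^\pm dp/2\pi=\bar A$. This proves (\ref{main}).

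It remains to pass to the unperturbed basis. A smooth even function of
$\pi m/k_\alpha d$ acts on $K\psi_\alpha$, which is supported far from the walls, as the
same function of $(D/d)(-i\partial_y/k_\alpha)$, up to negligible image terms. Since
$D/d=1+O(1/N)$, Eq.~(\ref{arcsin}) follows from (\ref{main}) and (\ref{rest}).

For (\ref{shift}), put $\sigma=v\xi_1'+(1-v)\xi_2'$. The chain rule gives
\begin{equation}
\sum_{n,m}E^0_{nm}|C^\alpha_{nm}|^2=\int\Big(\Big|\partial_x\psi_\alpha+\sigma\partial_y\psi_\alpha
+\frac{D'}{2D}\psi_\alpha\Big|^2+\frac{D^2}{d^2}|\partial_y\psi_\alpha|^2\Big)dx\,dy .
\label{chain}
\end{equation}
Apart from negligible terms, the right side is
$E_\alpha+\int(2\sigma\,{\rm Re}\,\partial_x\bar\psi_\alpha\partial_y\psi_\alpha
+\sigma^2|\partial_y\psi_\alpha|^2)$. We first evaluate this integral with $K\psi_\alpha$ in
place of $\psi_\alpha$, choosing $\kappa_2$ to vanish near $p=0$ as well.

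Each term is then a quadratic form in $c^\pm$, with a coefficient $V(x)$ equal to
$\xi_i'$ or $\xi_i'\xi_l'$, times a smooth function of $y/d$. The $y$ integral decays
rapidly in $k_\alpha d\,|q(p)\pm q(p')|$. On each half of the support of $\kappa_2$, the
numbers $k_\alpha d\,q(P_n/k_\alpha)$ have spacings bounded below. By the Schur test, the
part $V-\E V$ therefore contributes at most $CE_\alpha\sup_\theta|V_\theta|$, where
$V_\theta=N^{-1}\int(V-\E V)e^{-i\theta x}dx$ and $\theta$ now runs over $2\pi\mathbb Z/N$.
This supremum tends to zero in probability. Indeed, the finite range of dependence
gives $\E|V_\theta|^4=O(N^{-2})$, which handles the $O(N)$ frequencies in any bounded
interval, and $|V_\theta|\le\int|V'|dx/N|\theta|$ handles the rest. So $V$ may be replaced
by its mean. Since $\E\sigma=0$, Eq.~(\ref{main}) shows that the integral divided by
$E_\alpha$ approaches $\frac12\int_0^1\E\sigma^2dv$ as $\bar K\to1$. This is the value in
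(\ref{shift}).

To justify the replacement of $\psi_\alpha$ by $K\psi_\alpha$, note that the eigenvalue
equation gives
$\|\nabla(\psi_\alpha-K\psi_\alpha)\|^2=E_\alpha(\|\psi_\alpha-K\psi_\alpha\|^2+o(1))$. By
(\ref{rest}), this suffices wherever $|\xi_i'|\le R$ with fixed $R$. On the remaining
set, the contribution of $K\psi_\alpha$ is small for large $R$ by the estimate just
made, applied to a smooth $V$ that majorizes the weight there. For $\psi_\alpha$
itself, comparison with the free heat kernel gives
$\sum_{E_\alpha\le E}|\psi_\alpha|^2\le CE$ at every point. Testing the eigenvalue equation
with a cutoff in $x$ then shows that the integral of $|\nabla\psi_\alpha|^2$ over any unit
interval of $x$, averaged over $\alpha$, is at most $CE/N$. The mean contribution of the
remaining set is thus at most $CE\;\E(s_{\max}^2;\,s_{\max}>R)$, where $s_{\max}$ is the
largest gradient on a unit interval. This is negligible as $R\to\infty$, which
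proves (\ref{shift}).

The randomness of the walls cannot simply be dropped. For ``regular'' walls of
period 1 and $k<\pi$ at most one diffraction order is open. The eigenstates can
then be chosen to propagate in only two directions, however steep the walls are.

In conclusion, we have shown that low random corrugations with any nonzero
gradient make almost all eigenstates of a periodic waveguide ergodic, uniformly
from the wave to the ray regime. Gradient scattering alone is enough for this. The
larger spread of eigenstates for parallel walls, observed in Ref.~\cite{source}, is
expressed by the factor 3 in (\ref{shift}). It reflects the flattened basis, since in
the physical phase space the two geometries have the same limit. Our argument gives
no rate of convergence and allows a vanishing fraction of exceptional states, such
as those of Ref.~\cite{ballistic}. It uses the finite range of correlations in
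(\ref{walls}), so it does not cover the particular trigonometric profiles of
Ref.~\cite{source}, and it does not address the sparsity of individual components.

\end{document}
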